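\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{problem}{Problem}

\begin{document}

\title[On surfaces without complete degenerations]{On surfaces in
$\mathbb P^3$ with skew double lines and without complete degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of V.S.~Kulikov and
Vik.S.~Kulikov that some surfaces in $\mathbb P^3$ with ordinary
singularities do not degenerate into planes in general position. An
octic can have five skew double lines, whereas a plane arrangement
needs ten planes for this.
\end{abstract}

\maketitle

\section*{Introduction.}
By the theorem of Severi and Harris \cite{H}, a nodal plane curve of
degree $m$ specializes to $m$ lines in general position. This note
concerns the analogous question for complex surfaces, which was raised
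and answered in \cite{KK}.

A surface $Y\subset\mathbb P^3$ has {\it ordinary singularities} if near
each singular point it is given, in suitable analytic coordinates, by
$xy=0$, by $xyz=0$ (a triple point), or by $x^2=y^2z$ (a pinch). Its
singular set $D$ is called the {\it double curve}. The {\it type} of $Y$
records the degree of $Y$, the number of triple points, and the degree,
geometric genus and number of irreducible components of $D$.

An example is a union $\mathcal P=P_1\cup\dots\cup P_m$ of planes in
general position: no three contain a line and no four contain a point.
Its double curve $\mathcal L$ consists of the lines
$L_{i,j}=P_i\cap P_j$, and
\begin{equation}\label{meet}
\text{two of the lines $L_{i,j}$ meet if and only if they share an index.}
\end{equation}

Following \cite{KK}, a {\it complete degeneration} of $Y$ is a flat
family of surfaces $Y_u\subset\mathbb P^3$ with ordinary singularities,
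over a smooth connected curve or a disk $U$, with $Y_{u_1}=Y$ and
$Y_0=\mathcal P$, such that
\begin{itemize}
\item[$(i)$] the generic fibre has the type of $Y$;
\item[$(ii)$] the double curves $D_u$, $u\neq0$, extend to a flat family
whose fibre at $0$ is a line arrangement $\mathcal D\subset\mathcal L$,
the {\it limit double curve};
\item[$(iii)$] the sets of triple points of the $Y_u$, $u\neq 0$, extend
to a flat family whose fibre at $0$ is the set of triple points of
$\mathcal D$.
\end{itemize}
As in \cite{KK}, line arrangements carry the reduced structure.

{\it Does every surface with ordinary singularities have a complete
degeneration?} The answer is no \cite[Theorem 3]{KK}. The proof given
there takes for $D$ a curve of degree $30$ and genus $113$ and relies on
Hartshorne's memoir \cite{Ha} on Zeuthen's problem. A second
construction \cite[\S 8.5]{KK} gives examples in all degrees $m\geq8$.
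Their double curve has a triple point, and their existence is proved
with four blow-ups, an analysis of a base locus, and a comparison with
projections of the Veronese surface. We know of no other earlier proof.
(For degenerations of smooth surfaces into unions of planes, see
\cite{CCFM}.)

In \S\ref{main} we prove the theorem, again in all degrees $m\geq8$, by
counting planes. The only general results used are the theorems of
Bertini and Sard and the constancy of $\chi(\mathcal O)$ in a flat
family. The other sections are complements and are not needed for this
proof. We show that conditions $(ii)$ and $(iii)$ can be dropped
(\S\ref{weak}), and that a curve on a quadric can play the role of
Hartshorne's curve (\S\ref{irr}). In \S\ref{nonlimit} we turn to the
converse question of \cite{KK}: {\it is every line arrangement
$\mathcal D\subset\mathcal L$ a limit double curve?}

\section{Existence of surfaces without complete degenerations}\label{main}

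\subsection{Counting the planes}
\begin{thm}\label{T1}
For every $m\geq8$ there is an irreducible surface
$Y\subset\mathbb P^3$ of degree $m$, with ordinary singularities and
smooth double curve, which has no complete degeneration.
\end{thm}

\begin{proof}
Put $k=\lfloor m/2\rfloor+1$, so that
$$5\leq k<m-1,\qquad 2(k-1)\leq m<2k.$$
Lemma \ref{lines} and Proposition \ref{exist} below give an irreducible
surface $Y$ of degree $m$ with ordinary singularities whose double curve
$D$ consists of $k$ pairwise skew lines.

Suppose that $Y$ has a complete degeneration. By flatness,
$$h^0(\mathcal O_{\mathcal D})\geq\chi(\mathcal O_{\mathcal D})
=\chi(\mathcal O_D)=k.$$
So $\mathcal D$ has at least $k$ connected components, and therefore
contains $k$ pairwise skew lines $L_{i,j}$. By (\ref{meet}) their $2k$
indices are distinct. This contradicts $m<2k$.
\end{proof}

\subsection{Equations of skew lines}
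We say that a curve is {\it cut out} by a set of forms if they generate
its ideal sheaf at every point of $\mathbb P^3$. Recall the classical
fact that three pairwise skew lines belong to one ruling of a smooth
quadric, and that their common transversals form the other ruling.

\begin{lem}\label{lines}
For $k\geq5$, the union $D$ of $k$ general lines $L_1,\dots,L_k$ is cut
out by forms of degree $k-1$.
\end{lem}

\begin{proof}
The lines are pairwise skew and have no common transversal. Indeed,
$L_4$ meets the quadric through $L_1,L_2,L_3$ in two points, so these
four lines have two transversals, and $L_5$ misses both.

Fix $p\in\mathbb P^3$ and renumber the lines so that
$p\notin L_1\cup L_2$. Let $M$ be the line through $p$ meeting $L_1$ and
$L_2$. It misses one of the other lines, say $L_3$. Let $q=0$ be the
quadric through $L_1,L_2,L_3$. Then $q(p)\neq0$: otherwise the quadric
would contain three points of $M$, hence all of $M$, and $M$ would meet
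$L_3$.

Consider the products $q\,h_4\cdots h_k$, where $h_i$ runs over the
linear forms vanishing on $L_i$. They have degree $k-1$ and vanish on
$D$. The point $p$ lies on at most one $L_i$, and for every other $i$ we
can take $h_i(p)\neq0$. Hence these products generate the ideal of $D$
at $p$.
\end{proof}

\subsection{Surfaces with a prescribed double curve}
The next statement is a variant of \cite[Proposition 6]{KK}, which we
prove directly. We use Bertini's theorem (a general member of a linear
system on $\mathbb P^3$ is smooth off the base locus) and the following
form of Sard's theorem \cite[Ch.~2, \S3]{GP}: if $\Phi:V\times Z\to N$
is a submersion and $W\subset N$ is a submanifold, then $\Phi(v,\cdot)$
is transversal to $W$ for almost all $v\in V$.

\begin{prop}\label{exist}
Let a smooth curve $D\subset\mathbb P^3$ be cut out by forms
$f_1,\dots,f_r$ of degree $n$. Let $m\geq2n$, and let $V$ be the space
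of forms $\sum g_{ij}f_if_j$ of degree $m$. Then for almost all $F\in V$
the surface $Y=\{F=0\}$ has ordinary singularities and double curve $D$.
If $\deg D<m-1$, it is irreducible.
\end{prop}

\begin{proof}
The space $V$ generates $\mathcal I_D^2$ at every point. By Bertini's
theorem, $Y$ is smooth off $D$.

Cover $D$ by finitely many analytic charts with coordinates $x,y,z$ in
which $D=\{x=y=0\}$. In such a chart write
$$F=ax^2+2bxy+cy^2,\qquad \delta=b^2-ac,$$
with $a,b,c$ holomorphic. The vector $\gamma_F(z)=(a,b,c)|_{(0,0,z)}$ is
determined by $F$. For each $z$ the linear map $F\mapsto\gamma_F(z)$ is
onto $\mathbb C^3$, because $V$ generates $\mathcal I_D^2$. By Sard's
theorem, for almost all $F$ the curve $\gamma_F$ misses the origin and
is transversal to the cone $b^2=ac$. Thus $a,b,c$ have no common zero on
$D$, and the zeros of $\delta|_D$ are simple.

Let $p\in D$. After a constant linear change of $x,y$, which multiplies
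$\delta$ by a nonzero constant, we have $a(p)\neq0$. Now
$$aF=(ax+by)^2-\delta y^2 .$$
If $\delta(p)\neq0$, this defines two smooth transversal branches. If
$\delta(p)=0$, then $ax+by$, $y$, $\delta$ are local coordinates at $p$,
and $p$ is a pinch.

Finally, let $Y$ be the union of two surfaces of degrees $m'$ and $m''$,
$m'+m''=m$. Their intersection lies in $D$ and is transversal away from
the pinches. So $\deg D\geq m'm''\geq m-1$.
\end{proof}

The proof of Theorem \ref{T1} is complete.

\section{Degenerations with no condition on the limit double curve}\label{weak}

One might try to degenerate the surfaces of Theorem \ref{T1} in a weaker
sense, by letting two double lines collide, so that the flat limit of
the $D_u$ is not reduced. The following proposition excludes this. It
shows that Theorem \ref{T1} remains true if only condition $(i)$ is
imposed.

\begin{prop}
If a sequence of surfaces of degree $m$, each singular along $k$
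pairwise skew lines, converges to an arrangement $\mathcal P$ of planes
in general position, then $m\geq2k$.
\end{prop}

\begin{proof}
Passing to a subsequence, we may assume that each of the $k$ lines
converges, necessarily to a line of $\mathcal L$. By (\ref{meet}) it
suffices to show that the limits $L,M$ of any two of them,
$L_\nu,M_\nu$, are disjoint. Suppose that $p\in L\cap M$, and let
$f_\nu\to f$ be equations of the surfaces in an affine chart with origin
$p$. We use the following remark on difference quotients. If polynomials
$g_\nu\to g$ of bounded degree vanish at two distinct points tending to
$p$, and the direction of the chord tends to $\xi$, then
$\partial_\xi g(p)=0$.

If $L=M$, take for $p$ a point which is not triple on $\mathcal P$. In
suitable linear coordinates $f=xy\,e$ with $e(p)\neq0$. The plane $z=0$
meets $L_\nu$ and $M_\nu$ in distinct points tending to $p$, at which
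$\partial_xf_\nu=\partial_yf_\nu=0$. Hence
$\partial_\xi\partial_xf(p)=\partial_\xi\partial_yf(p)=0$ for some
$\xi\neq0$ in this plane. This contradicts $e(p)\neq0$.

If $L\neq M$, then $p$ is a triple point of $\mathcal P$. In suitable
linear coordinates $f=xyz\,e$ with $e(p)\neq0$, and $L,M$ are the $x$-
and $y$-axes. Choose direction vectors $v_\nu\to(1,0,0)$ of $L_\nu$ and
$w_\nu\to(0,1,0)$ of $M_\nu$. The polynomial
$g_\nu=\partial_{v_\nu}\partial_{w_\nu}f_\nu$ vanishes on $L_\nu$, since
$\partial_{w_\nu}f_\nu$ does, and by symmetry it vanishes on $M_\nu$.
The projections of these two lines to the $(x,y)$-plane cross. Over the
crossing lie two distinct zeros of $g_\nu$, both tending to $p$. Hence
$e(p)=\partial_z\partial_x\partial_yf(p)=0$, a contradiction.
\end{proof}

\section{An example with irreducible double curve}\label{irr}

The example built on Hartshorne's curve has two features which the
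statement of \cite[Theorem 3]{KK} does not record: the double curve is
irreducible, and it prevents degeneration whatever the degree of the
surface. Both can be obtained without the results of \cite{Ha}. We keep
only the idea of confining the limit curve to a surface of small degree,
a cubic there and a quadric here.

\begin{thm}\label{T2}
Let $D$ be a smooth curve of bidegree $(3,8)$ on a smooth quadric $Q$.
Irreducible surfaces with ordinary singularities and double curve $D$
exist in all large degrees. No surface with ordinary singularities and
double curve $D$ has a complete degeneration.
\end{thm}

\begin{proof}
The first assertion follows from Proposition \ref{exist}. Suppose that
there is a complete degeneration. The curve $D$ has degree $11$ and
genus $14$. So $\mathcal D$ consists of $11$ lines, no three of which
are concurrent, by $(iii)$. Since $\chi(\mathcal O_{\mathcal D})=-13$,
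it has $24$ nodes.

The kernel $\mathcal O_Q(-1,-6)$ of
$\mathcal O_Q(2,2)\to\mathcal O_D(2)$ has no cohomology, so
$h^0(\mathcal O_D(2))=9$. By semicontinuity,
$h^0(\mathcal O_{D_u}(2))<10$ for all $u$ outside a discrete subset of
$U$. These curves $D_u$ lie on quadrics, and so their limit $\mathcal D$
lies on a quadric $Q_0$.

If $Q_0$ consists of planes, the $11$ lines split into two coplanar
sets, which give at least $\binom52+\binom62=25$ nodes. If $Q_0$ is an
irreducible cone, all the lines pass through its vertex. So $Q_0$ is
smooth, with three of the lines in one ruling and eight in the other.
Then some $L_{i,j}$ meets three pairwise skew lines of $\mathcal L$. By
(\ref{meet}), each of the three has $i$ or $j$ as an index. So two of
them share an index and meet, a contradiction.
\end{proof}

\section{Line arrangements which are not limit in any degree}\label{nonlimit}

\subsection{An arrangement of five lines}
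The converse question is settled by the classical fact that
$\mathbb P^3$ contains no smooth connected curve of degree $5$ and genus
$3$.

\begin{prop}\label{five}
The arrangement
$\mathcal D=L_{1,2}\cup L_{1,3}\cup L_{1,4}\cup L_{1,5}\cup L_{5,6}$ is
not a limit double curve for any $m\geq6$.
\end{prop}

\begin{proof}
By (\ref{meet}), $\mathcal D$ is connected and has seven nodes and no
triple point, so $p_a(\mathcal D)=3$. A nearby double curve $D_u$ would
be smooth by $(iii)$, connected by semicontinuity, and of degree $5$ and
genus $3$. By Riemann--Roch, $h^0(\mathcal O_{D_u}(1))=3$, so $D_u$
would lie in a plane. But a smooth plane quintic has genus $6$.
\end{proof}

\subsection{An arrangement of four lines}
Theorem 5 of \cite{KK} asserts the same for
$\mathcal D'=L_{1,2}\cup L_{1,3}\cup L_{1,4}\cup L_{4,5}$. We have
changed the example because $\mathcal D'$ is in fact a limit double
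curve for every $m\geq5$.

To see this, let $P_i=\{H_i=0\}$, take a general quadratic form $q$, and
put
$$Q_1=H_1H_4-u^2q,\qquad Q_2=H_1H_5-uH_2H_3,$$
$$G=(H_5Q_1-H_4Q_2)/u=H_2H_3H_4-uH_5q.$$
For small $u\neq0$ the quartic curve $D_u=\{Q_1=Q_2=0\}$ is smooth. The
ideal of its flat limit contains $(H_1H_4,H_1H_5,H_2H_3H_4)$, which is
the ideal of $\mathcal D'$. Both curves have degree $4$, so the limit is
$\mathcal D'$. For forms $A,B,C$ of degree $m-4$ put
$$F_u=Q_2\,G\,H_6\cdots H_m+u(AQ_1^2+BQ_1Q_2+CQ_2^2).$$
Then $F_0=H_1\cdots H_m$. For fixed $u\neq0$ and varying $A,B,C$, the
form $F_u$ runs over the space $V$ of Proposition \ref{exist} for $D_u$.
The conditions obtained in the proof of that proposition are
constructible in $(u,A,B,C)$, so for general $A,B,C$ they hold for all
small $u\neq0$. Thus $F_u=0$ is a complete degeneration with limit
double curve $\mathcal D'$.

The argument in \cite{KK} assumes that the coefficients of
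$Q_1^2,Q_1Q_2,Q_2^2$ in $F_u$ stay finite at $u=0$, whereas here they
have a pole. By Proposition \ref{five}, the conclusion of \cite{KK} that
some arrangements are not limit in any degree still holds.

\section{Concluding remarks}

The double curve in Theorem \ref{T1} is already a union of lines, and
the one in Theorem \ref{T2} degenerates on $Q$ into a nodal union of
lines. So these examples say nothing about Zeuthen's problem. In both,
the obstruction comes from the incidence rule (\ref{meet}).

Surfaces of degree at most $4$ with ordinary singularities have complete
degenerations \cite[\S2.5 and Theorem 1]{KK}. The arguments above do not
cover the degrees $5$, $6$ and $7$.

\begin{problem}
What is the least degree of a surface with ordinary singularities which
has no complete degeneration?
\end{problem}

\end{document}
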